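\documentclass[pra,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\rr}{\mathbf{r}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\dl}{d_\mathrm{lat}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Emergent biconcave and hollow condensates far from collapse in a finite dipolar lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a purely dipolar Bose gas in a deep one-dimensional lattice of finite length. Lattice-induced biconcave densities have been found numerically in this system, in narrow islands of parameter space next to the collapse threshold. We prove that the lattice also produces such structure far from collapse, at every spacing of at least $3.76$ axial oscillator lengths, when the radial trap is suitably anharmonic. For wide condensates, the coupled three-dimensional Gross-Pitaevskii equations have dynamically stable solutions that converge to the minimizer of a convex functional. In this limit, and for a radial trap $\rho^p$, density rings appear if and only if $p>2$, essentially regardless of the site populations. For harmonic-plus-quartic traps we give biconcave solutions in closed form, and we show that the populations can be chosen to bring the contrast arbitrarily close to one. In the same limit, neither an isolated condensate nor a uniformly filled infinite lattice has any such structure.
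\end{abstract}

\maketitle

\section{Introduction}

The dipole-dipole interaction (ddi) can move the density maximum of a Bose-Einstein condensate away from the minimum of its trap. Such biconcave densities were predicted for a single harmonically trapped dipolar condensate (DBEC) close to its roton instability~\cite{Ronen07,Santos03}. Numerical work later showed that steep walls favor a dense rim~\cite{Lu10,Ancilotto14,Roccuzzo22,Juhasz22}, and this rim has now been observed with $^{166}$Er in a box~\cite{Kalia26}. The ddi also hastens the opening of a cavity in a shell-shaped trap~\cite{Diniz26}. These are all properties of one condensate.

A deep one-dimensional (1D) lattice divides the gas into many DBECs that interact only through the ddi. This coupling softens the roton and changes the stability threshold~\cite{Klawunn09,Wang08,Koberle09,Junginger10,Muller11,Rosenkranz13}, and structured densities have been computed for such stacks~\cite{Koberle09}. Wilson and Bohn~\cite{Wilson11} found that the coupling can make a condensate biconcave when it would not be so alone. They located this emergent structure numerically, for infinite lattices and for a lattice of nine sites. It occupies islands along the stability line whose relative width shrinks as the aspect ratio of the traps grows.

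In this work, we show that emergent structure need not be tied to collapse. We consider finite lattices of wide condensates at densities far below the roton threshold. Starting from the coupled Gross-Pitaevskii equations (GPEs), with no ansatz for the wavefunctions, we prove that stable states exist and identify their limiting density. We then determine exactly which power-law traps give rings in this limit, and find that the harmonic trap is the borderline case. With a quartic term added, we construct biconcave and hollow condensates at every spacing above an explicit bound. To our knowledge, this is the first proof of lattice-induced biconcave structure. All of the results are analytic.

\section{Formalism}

We consider bosons of mass $M$ and dipole length $a_{dd}$, polarized along the lattice axis $z$, with vanishing scattering length. Site $j$ holds $N_j$ atoms in the potential $V(\rho)+\frac12M\omega_z^2(z-j\dl)^2$, and there is no tunneling. All of the densities interact through the ddi, whose Fourier transform is
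\begin{equation}
\tilde V_d(\kk)=\frac{12\pi\hbar^2a_{dd}}{M}\left(\frac23-\frac{k_\rho^2}{k^2}\right).
\end{equation}
For harmonic $V$, this is the model of Ref.~\cite{Wilson11}.

We write $V=E_0U(\rho/R)$ and from now on measure lengths in units of $R$. The shape of the trap is a finite sum
\begin{equation}
\label{U}
U(\rho)=\sum_ic_i\rho^{p_i},\qquad c_i>0,\quad p_i>0.
\end{equation}
With $a_z=\sqrt{\hbar/M\omega_z}$, we define
\begin{equation}
\ell=\frac{a_z}{\dl},\qquad\delta=\frac{\dl}{R},\qquad\epsilon^2=\frac{\hbar^2}{MR^2E_0}.
\end{equation}
The strength of the coupling between sites turns out to be
\begin{equation}
\label{theta}
\theta=\frac{3}{2S(0)},\qquad S(q)=\sum_{m=-\infty}^\infty e^{-\ell^2(q+2\pi m)^2/2}.
\end{equation}
Poisson summation gives $S(0)=(\sqrt{2\pi}\,\ell)^{-1}\sum_je^{-j^2/2\ell^2}$. Thus $\theta\simeq3.76\,a_z/\dl$, and $\theta<1$ whenever $\dl\geq3.76\,a_z$. We assume $0<\theta<1$ throughout.

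The populations follow a bounded profile $\nu(z)\geq0$ that vanishes for $|z|>Z$. Where $\nu_j$ is the average of $\nu$ over the cell $|z-j\delta|<\delta/2$, we set
\begin{equation}
N_j=\mathcal N\nu_j,\qquad\mathcal N=\frac{\theta\,\dl}{12\pi a_{dd}\,\epsilon^2}.
\end{equation}
We describe each occupied site by a wavefunction $\psi_j(\brho,\zeta)$ with $\int|\psi_j|^2d^2\rho\,d\zeta=\nu_j$, where $\brho=(x,y)$ and $\zeta=z/\delta-j$. The total density is
\begin{equation}
n(\rr)=\sum_j|\psi_j(\brho,z/\delta-j)|^2.
\end{equation}
After the axial zero-point energy is removed, the energy in units of $\mathcal NE_0/\delta$ is exactly
\begin{align}
\label{Efull}
\mathcal E&=\epsilon^2K+\int Un+\frac12\ip{n}{Wn},\\
K&=\delta\sum_j\int d^2\rho\,d\zeta\left(\frac12|\nabla_\rho\psi_j|^2+\frac{\psi_j^\star\hat h\psi_j}{\delta^2}\right).\nonumber
\end{align}
Here $\hat h=\frac12(-\partial_\zeta^2+\zeta^2/\ell^4-1/\ell^2)$ and $W=\theta(\frac23-T)$, where $T$ multiplies a Fourier transform by $k_\rho^2/k^2$. Note that $0\leq T\leq1$. Unmarked integrals are over all space, and $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ are the $L^2$ inner product and norm.

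Varying Eq.~(\ref{Efull}) at fixed populations gives the coupled GPEs,
\begin{equation}
\label{GPE}
\hat H_j\psi_j\equiv\left\{-\frac{\epsilon^2}{2}\nabla_\rho^2+\frac{\epsilon^2}{\delta^2}\hat h+U+Wn\right\}\psi_j=\mu_j\psi_j,
\end{equation}
with $Wn$ evaluated at $z=\delta(j+\zeta)$. We collect the areal densities of all sites in one function $\sigma^\delta(\brho,z)$, equal to $\int|\psi_j|^2d\zeta$ when $z$ lies in cell $j$.

\section{Wide-lattice limit}
\label{sec:limit}

We hold $\ell$, $U$ and $\nu$ fixed and let $\epsilon\to0$ and $\delta/\epsilon\to0$. The first condition puts the radial motion in the Thomas-Fermi regime. The second makes $E_0/\hbar\omega_z=(\ell\delta/\epsilon)^2$ small, whereas the roton instability requires a mean-field energy of order $\hbar\omega_z$. The lattice has about $2Z/\delta$ sites, so its length stays comparable to the radii of the condensates.

The limit is governed by the functional
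\begin{equation}
\label{Elim}
E[\sigma]=\int U\sigma+\frac12\ip{\sigma}{(1-\theta T)\sigma}.
\end{equation}
We call $\sigma\geq0$ admissible if $E[\sigma]$ is finite and $\int\sigma\,d^2\rho=\nu(z)$ for almost every $z$. Because $1-\theta T\geq1-\theta$, the functional is coercive and strictly convex, and a bound on $\int U\sigma$ prevents density from escaping to infinity. It therefore has a unique admissible minimizer $\sigma_*$, which is cylindrically symmetric by uniqueness.

With $\Lambda=U+(1-\theta T)\sigma_*$, the minimizer is characterized by
\begin{equation}
\label{VI}
\int\Lambda\,(\tau-\sigma_*)\geq0\quad\text{for all admissible }\tau.
\end{equation}
Density can be moved freely within a plane. Equation~(\ref{VI}) therefore says that, in almost every plane, $\sigma_*$ is carried by the set where $\Lambda$ takes its least value $\mu(z)$. Equivalently,
\begin{equation}
\label{TF}
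\sigma_*=\left[\mu(z)-U+\theta T\sigma_*\right]_+,
\end{equation}
where $[\,\cdot\,]_+$ is the positive part and $\mu=-\infty$ in empty planes. In Appendix~\ref{app:limit} we prove the following.

\emph{Result 1. (a) If $\epsilon\to0$ and $\delta/\epsilon^4\to0$, then Eqs.~(\ref{GPE}) eventually have a nodeless solution that is a local minimum of $\mathcal E$ at fixed populations, and}
\begin{equation}
\label{conv}
\int|\sigma^\delta-\sigma_*|\to0.
\end{equation}
\emph{(b) If only $\epsilon\to0$ and $\delta/\epsilon\to0$, then Eq.~(\ref{conv}) holds for every family of nodeless solutions whose density $n$ is uniformly bounded.}

A local minimum is the most that can be asked, since the energy of a purely dipolar gas is unbounded below. By Eq.~(\ref{conv}), the density averaged over any fixed disc or annulus, and over the sites in any fixed range of $z$, converges to the same average of $\sigma_*$. Structure in $\sigma_*$ is thus present in the solutions of the GPEs, with an amplitude that survives the limit.

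\subsection*{Bogoliubov de Gennes equations}

Biconcave DBECs can be unstable to angular modes~\cite{Ronen07,Wilson11}, but the states of Result 1(a) are not. Their Bogoliubov de Gennes equations can be written as $\omega^2f=L_-L_+f$ for $f=\{f_j\}$. Here $L_-$ acts on site $j$ as $\hat H_j-\mu_j$, and $L_+$ is the second variation of the constrained energy under real perturbations.

Each $\psi_j$ is nodeless, so it is the nondegenerate ground state of $\hat H_j$. Hence $L_-$ is positive and invertible on the subspace where $f_j\perp\psi_j$ for all $j$. Local minimality gives $\ip{f}{L_+f}\geq0$ on the same subspace. A mode with $\omega\neq0$ lies in the range of $L_-$, which is this subspace, so
\begin{equation}
\omega^2=\ip{f}{L_+f}\big/\ip{f}{L_-^{-1}f}\geq0.
\end{equation}
No symmetry is imposed on $f$, so all frequencies are real, including those of the angular modes.

\section{Infinite lattice}
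\label{sec:inf}

To decide whether structure is emergent, we need two reference systems. One is an infinite lattice with the same wavefunction at every site, and the other is an isolated DBEC. Result 1 holds for both, with the energy counted per site (Appendix~\ref{app:limit}), but the limiting interaction is now local. The limiting areal density is
\begin{equation}
\label{local}
\sigma(\rho)=\frac{[\mu-U(\rho)]_+}{g},
\end{equation}
with $g=1-\theta$ for the infinite lattice and $g=2\theta/(3\sqrt{2\pi}\,\ell)\simeq1$ for the isolated DBEC.

The infinite lattice compresses the condensates, and $\theta<1$ is the condition that their net long-wavelength interaction be repulsive. For every trap of the form~(\ref{U}) and every population, Eq.~(\ref{local}) is largest at the center and decreases outward. Any ring in $\sigma_*$ is therefore produced by the other sites of a finite or unevenly filled lattice.

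\section{Finite lattice}

We say that a plane has a ring if its density is not a nonincreasing function of $\rho$. We call it biconcave if the contrast $1-\sigma_*(0,z)/\max_\rho\sigma_*(\rho,z)$ is positive.

\emph{Result 2. (a) If all $p_i\leq2$, then for every profile $\nu$ the density $\sigma_*$ is nonincreasing in $\rho$ in almost every plane. (b) If all $p_i>2$ and $\int_{-Z}^Z|\ln\nu|\,dz<\infty$, then a positive fraction of the planes have a ring.}

The condition on $\nu$ in (b) excludes empty stretches inside the lattice. It holds for uniform filling, for the truncated Gaussian filling of Refs.~\cite{Koberle09,Wilson11}, and for positive profiles that vanish as a power at the ends. For any of these fillings and any $0<\theta<1$, the trap $\rho^p$ gives rings if and only if $p>2$.

\subsection{Harmonic and softer traps}

The kernel of $T$ changes sign, so a maximum principle cannot be applied to Eq.~(\ref{TF}) directly. We apply one to an adjoint equation instead, a device familiar from the theory of elliptic operators in nondivergence form~\cite{Bauman84}.

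For $h>0$, let $DF(\rr)=F(\rr+h\hat x)-F(\rr-h\hat x)$, and put $m=-D\sigma_*$ and $s=DU$. Both are odd in $x$. The unknown $\mu(z)$ is the same at the two displaced points, and the positive part is nondecreasing with slope at most one. Equation~(\ref{TF}) therefore gives
\begin{equation}
\label{m}
m=\xi\,(s+\theta Tm)
\end{equation}
for some function $0\leq\xi\leq1$ that is even in $x$. We take $\xi=0$ where $m=0$. Since $m\in L^2$, also $\xi s\in L^2$. Our aim is to show that $m\geq0$ for $x>0$.

We may assume that $\xi$ is smooth with compact support. Indeed, truncation and smoothing give such functions $\xi_i$, even in $x$ and between $0$ and $1$, with $\xi_i\to\xi$ almost everywhere and $\xi_is\to\xi s$ in $L^2$. The corresponding solutions $m_i=(1-\theta\xi_iT)^{-1}\xi_is$ of Eq.~(\ref{m}) obey
\begin{equation}
(1-\theta)\|m-m_i\|\leq\|(\xi-\xi_i)(s+\theta Tm)\|\to0.
\end{equation}

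Let $f$ be smooth, compactly supported, odd in $x$ and nonnegative for $x>0$. Let $g\in L^2$ solve $g=\xi(f+\theta Tg)$. This solution is odd and compactly supported. It is also smooth, as is seen by differentiating its equation repeatedly and inverting $1-\theta\xi T$. Pairing Eq.~(\ref{m}) with $f+\theta Tg$ and using the symmetry of $T$ gives
\begin{equation}
\label{dual}
\ip{f}{m}=\int gs.
\end{equation}

Now let $u$ be the decaying solution of $-\nabla^2u=g$. Then $Tg=-\nabla_\rho^2u$, and the equation for $g$ becomes local,
\begin{equation}
(1-\theta\xi)\nabla_\rho^2u+\partial_z^2u=-\xi f.
\end{equation}
This equation is uniformly elliptic because $\theta<1$. Its right side is nonpositive for $x>0$, and $u$ vanishes at $x=0$ and at infinity. By the maximum principle, $u\geq0$ for $x>0$.

The shape of the trap enters only in the last step. If all $p_i\leq2$, then $\nabla^2U=\sum_ic_ip_i^2\rho^{p_i-2}$ is nonincreasing in $\rho$. In the half-space $x>0$ we then have $s\geq0$ and $\nabla^2s\leq0$. Let $G$ be the Dirichlet Green function of the half-space and fix a point $\rr_0$ in it. The functions $s_b=\min\{s,bG(\cdot,\rr_0)\}$ are superharmonic and increase to $s$ as $b\to\infty$.

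By the Riesz decomposition theorem, a nonnegative superharmonic function lying below a Green potential is itself the Green potential of a positive measure~\cite{Armitage01}. Call this measure $\lambda_b$. Since $g$ is odd, $u$ is the Green potential of $g$, and so
\begin{equation}
\int_{x>0}gs=\lim_{b\to\infty}\int_{x>0}gs_b=\lim_{b\to\infty}\int u\,d\lambda_b\geq0.
\end{equation}
By Eq.~(\ref{dual}), $\ip{f}{m}\geq0$ for every such $f$. Thus $m\geq0$ for $x>0$ and every $h>0$, which proves Result 2(a).

The proof does not use the form of $\mu(z)$. It therefore also covers an ordinary Thomas-Fermi DBEC with scattering length $a_s>a_{dd}$, harmonic radial confinement and an arbitrary confining axial potential. That system obeys Eq.~(\ref{TF}) with $\theta=3a_{dd}/(a_s+2a_{dd})$. For a harmonic axial potential, the absence of rings already follows from the parabolic solution of Ref.~\cite{Eberlein05}.

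\subsection{Steeper traps}

Now let all $p_i>2$. Fourier transforming in $\brho$ alone gives
\begin{equation}
\label{Tz}
\widetilde{T\sigma}(\kk_\rho,z)=\frac{k_\rho}{2}\int dz'\,e^{-k_\rho|z-z'|}\,\tilde\sigma(\kk_\rho,z').
\end{equation}
Below, $C$ and $c$ denote positive constants.

We first show that $\nabla_\rho\sigma_*\in L^2$. For $\sigma=\sigma_*$, Eq.~(\ref{Tz}) is bounded in modulus by $\sup\nu$. Averaging the inequality $\mu(z)\leq\Lambda$ against a fixed smooth bump in $\brho$ then shows that $\mu(z)\leq C$. On the set $\Omega$ where $\sigma_*>0$, Eq.~(\ref{TF}) gives $U\leq C+|T\sigma_*|$. Outside a bounded part of $\Omega$ this implies $1+U\leq2|T\sigma_*|$, so $1+U\in L^2(\Omega)$. In Eq.~(\ref{m}), $\xi$ vanishes unless one of the points $\rr\pm h\hat x$ lies in $\Omega$. As $|U'|\leq C(1+U)$, we obtain $(1-\theta)\|m\|\leq\|\xi s\|\leq Ch$ for $h\leq1$. Hence $\nabla_\rho\sigma_*$ and $\nabla_\rho T\sigma_*$ are in $L^2$.

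Next we integrate Eq.~(\ref{Tz}) over the length of the lattice. This gives
\begin{equation}
\label{sum}
\int_{-Z}^Z\Lambda\,dz=2ZU+(1-\theta)\int_{-Z}^Z\sigma_*\,dz+\theta Q,
\end{equation}
where $Q$ is the contribution of the two ends,
\begin{equation}
Q=\frac12\int_{-Z}^Zdz\,(P_{Z-z}+P_{Z+z})*\sigma_*(\cdot,z).
\end{equation}
The convolution is in the plane, and $P_t=t/[2\pi(\rho^2+t^2)^{3/2}]$ is the inverse transform of $e^{-k_\rho t}$.

Suppose that $\sigma_*$ is nonincreasing in almost every plane. Each convolution in $Q$ is then nonincreasing, being a convolution of two such radial functions. The part of $Q$ that comes from $|z|<Z/2$ is smooth. Its Laplacian at the origin is strictly negative, because
\begin{equation}
\nabla_\rho^2(P_t*\sigma_*)(0)=-\int d^2\rho\,\partial_\rho P_t\,\partial_\rho\sigma_*<0.
\end{equation}
So $Q'\leq-c\rho$ near the axis, while $U'=o(\rho)$. By Eq.~(\ref{sum}), there is a $\rho_0\in(0,1)$ such that
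\begin{equation}
\label{neg}
\int_{-Z}^Z\partial_\rho\Lambda\,dz<0\quad\text{for almost all }\rho<\rho_0.
\end{equation}

On the other hand, a nonincreasing density occupies a disc of some radius $\rho_1(z)$, on which $\Lambda=\mu(z)$. Hence
\begin{equation}
\label{pos}
\int_0^{\rho_0}\partial_\rho\Lambda\,d\rho=\Lambda(\rho_0,z)-\mu(z)\geq0.
\end{equation}
Equations~(\ref{neg}) and~(\ref{pos}) contradict each other, provided that the order of integration can be exchanged. To check this, we use the Cauchy-Schwarz inequality twice,
\begin{align}
\nu(z)^2&\leq\pi\rho_1^2\int\sigma_*^2\,d^2\rho,\\
\left(\int_0^1|\partial_\rho\Lambda|\,d\rho\right)^2&\leq\left[\ln\frac1{\rho_1}\right]_+\int_0^1|\partial_\rho\Lambda|^2\rho\,d\rho.
\end{align}
The first bound and the condition on $\nu$ make $[\ln(1/\rho_1)]_+$ integrable in $z$. The second then makes $\partial_\rho\Lambda$ integrable with respect to $d\rho\,dz$. This proves Result 2(b).

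Physically, the ends of the lattice produce a net outward force that is linear in $\rho$, and a trap with no curvature at its center cannot balance it. The rings persist if a small term $\alpha\rho^2$ is added to $U$. Adding Eq.~(\ref{VI}) for the two traps shows that the minimizer moves by $O(\sqrt\alpha)$ in $L^2$, and the nonincreasing densities form a closed set.

\subsection{Exact biconcave solutions}

A polynomial density on an ellipsoid produces a polynomial potential inside it, a classical fact that was applied to DBECs in Refs.~\cite{Eberlein05,vanBijnen10}. In the lattice, the freedom in $\mu(z)$ allows us to use it for a quartic trap. Define
\begin{equation}
\label{gamma}
\gamma=\frac{4\theta}{21-8\theta},\qquad\eta_0=\frac{4\theta(1-\gamma)}{7(5-4\theta)}.
\end{equation}

\emph{Result 3. Let $0<\eta\leq\min(\gamma,\eta_0)$. Take $U=\alpha\rho^2+\beta\rho^4$ with}
\begin{equation}
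\label{ab}
\alpha=\frac25(5-4\theta)(\eta_0-\eta),\quad\beta=1-\theta+\frac{\theta(1+2\gamma)}{21},
\end{equation}
\emph{and, for $|z|\leq1$, the bell-shaped profile}
\begin{equation}
\label{nu}
\nu(z)=\pi(1-z^2)^2\left[\tfrac23-\eta-\left(\tfrac23-\gamma\right)z^2\right].
\end{equation}
\emph{Then $\sigma_*$ vanishes for $r^2=\rho^2+z^2>1$, and for $r\leq1$}
\begin{equation}
\label{exact}
\sigma_*=(1-r^2)\left[1-2\eta+\rho^2-(1-2\gamma)z^2\right].
\end{equation}

We verify this in Appendix~\ref{app:exact}. With $\eta_z=\eta-\gamma z^2$, the solution reads
\begin{equation}
\sigma_*=(1-z^2-\eta_z)^2-(\rho^2-\eta_z)^2.
\end{equation}
Every plane with $\eta_z>0$ is biconcave, with its maximum at $\rho=\sqrt{\eta_z}$ and contrast $\eta_z^2/(1-z^2-\eta_z)^2$. Since $\alpha\geq0$, the trap itself has a single minimum, on the axis.

For $\theta\leq7/8$ we may take $\eta=\eta_0$, which makes the trap purely quartic. Then $\eta_0/\gamma=(21-12\theta)/(35-28\theta)>3/5$, so more than three quarters of the planes are biconcave, however large the spacing. At $\theta=7/8$, or $\dl\simeq4.30\,a_z$, we have $U=3\rho^4/16$ and
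\begin{equation}
\sigma_*=(1-z^2-\rho^2)\left[\tfrac12(1-z^2)+\rho^2\right].
\end{equation}
Here every plane is biconcave, with contrast $1/9$. The contrast of this family falls quickly as the spacing grows, and it is about $0.7\%$ in the central plane at $\dl=8a_z$.

\subsection{Hollow condensates}

The contrast can be raised at any spacing by removing atoms from the central sites. The remaining atoms then collect in the annular well created by the rest of the lattice.

We start from Eq.~(\ref{exact}) and choose a constant $b$ with $1-2\eta<b<(1-\eta)^2$. Let $\bar\sigma_t$ equal $[\sigma_*-b]_+$ in the slab $|z|<t$, and equal $\sigma_*$ elsewhere. For small $t$, $\bar\sigma_t$ vanishes on a fixed disc about the axis throughout the slab, and it is bounded away from zero on a fixed annulus about $\rho=\sqrt\eta$.

\emph{Result 4. The minimizer $\sigma_t$ for the same trap and the populations $\nu_t=\int\bar\sigma_t\,d^2\rho$ satisfies}
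\begin{equation}
\label{hollow}
\frac1{2t}\int_{|z|<t}|\sigma_t-\bar\sigma_t|^2\leq Ct.
\end{equation}

To prove this, let $\tau=\sigma_*-\bar\sigma_t$ be the density removed. By Eq.~(\ref{TF}),
\begin{equation}
\bar\sigma_t=\left[\bar\mu(z)-(U-\theta T\tau)+\theta T\bar\sigma_t\right]_+,
\end{equation}
where $\bar\mu=\mu-b$ in the slab and $\bar\mu=\mu$ elsewhere. So $\bar\sigma_t$ satisfies Eq.~(\ref{VI}) for the potential $U-\theta T\tau$. Adding this inequality to the one for $\sigma_t$ gives
\begin{equation}
(1-\theta)\|\sigma_t-\bar\sigma_t\|\leq\theta\|T\tau\|.
\end{equation}
Using $\int(dk_z/2\pi)\,k_\rho^4/k^4=k_\rho/4$ and the Cauchy-Schwarz inequality in $z$,
\begin{equation}
\|T\tau\|^2\leq\frac t2\int_{-t}^tdz\int\frac{d^2k_\rho}{(2\pi)^2}\,k_\rho|\tilde\tau(\kk_\rho,z)|^2\leq Ct^2.
\end{equation}
The last step holds because in the slab $\tau=\min(\sigma_*,b)$ is uniformly Lipschitz in $\brho$ and supported in the unit disc. Equation~(\ref{hollow}) follows.

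We now combine Results 1(a) and 4, choosing first $t$ and then $\epsilon$ and $\delta/\epsilon^4$ small. At every spacing $\dl\geq3.76\,a_z$, the GPEs then have dynamically stable solutions whose central sites are as nearly hollow as we please. That is, their mean density on the disc is an arbitrarily small fraction of their mean density on the annulus. An isolated DBEC with the same trap and atom number instead approaches the centrally peaked density of Eq.~(\ref{local}).

For $\eta<\eta_0$, the trap has a radial frequency $\omega_\rho$ and oscillator length $a_\rho$. In physical units it is
\begin{equation}
V=\hbar\omega_\rho\left[\frac{\rho^2}{2a_\rho^2}+\frac{\beta\epsilon}{(2\alpha)^{3/2}}\frac{\rho^4}{a_\rho^4}\right].
\end{equation}
The quartic coefficient can thus be arbitrarily small in oscillator units. The condensates must then be large enough for the two terms to be comparable at their edges.

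\section{Conclusion}

We have shown that a finite lattice of purely dipolar condensates supports emergent structure that is not confined to islands near collapse. In the wide-lattice limit, a trap $\rho^p$ gives rings exactly when $p>2$. Harmonic-plus-quartic traps give stable biconcave states at every spacing $\dl\geq3.76\,a_z$, with a contrast that the populations can bring arbitrarily close to one.

These results are asymptotic and concern the mean-field model without tunneling, an assumption that needs care at the smallest spacings. The condition $\delta\ll\epsilon^4$ for existence is sufficient but is probably stronger than necessary, and we have not estimated the corrections for a particular experiment. For purely harmonic traps our result is negative: no ring of finite contrast and finite extent survives the limit, for any populations. This is consistent with the islands of Ref.~\cite{Wilson11}, which lie at the stability threshold and so outside the regime treated here.

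\appendix

\section{Derivation of the wide-lattice limit}
\label{app:limit}

Here the constants $C$ and $c$ are independent of $\delta$ and $\epsilon$.

\emph{Effective interaction.} Let $\chi(\zeta)$ be the normalized ground state of $\hat h$. The Fourier transform of $\chi^2$ is $e^{-\ell^2q^2/4}$. For a function $\tau$ equal to $\tau_j(\brho)$ on cell $j$, define $\mathcal L\tau=\sum_j\tau_j(\brho)\chi^2(z/\delta-j)$. Folding $k_z$ into the first Brillouin zone gives
\begin{equation}
\|\mathcal L\tau\|^2=\ip{\tau}{S(\delta k_z)\tau},\quad\ip{\mathcal L\tau}{W\mathcal L\tau'}=\ip{\tau}{A_\delta\tau'}.
\end{equation}
Here $A_\delta$ multiplies a Fourier transform by $w(\delta k_\rho,\delta k_z)$, where, with $q_m=q+2\pi m$,
\begin{equation}
w(\kappa,q)=\theta\sum_me^{-\ell^2q_m^2/2}\left(\frac23-\frac{\kappa^2}{\kappa^2+q_m^2}\right).
\end{equation}
Since $S$ is continuous, positive and periodic, $\|\mathcal L\tau\|$ and $\|\tau\|$ are comparable. The function $w$ is bounded, and $w(\delta k_\rho,\delta k_z)\to1-\theta k_\rho^2/k^2$ by Eq.~(\ref{theta}). Hence $A_\delta\to A\equiv1-\theta T$ strongly in $L^2$.

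For $|q|\leq\pi$ we have
\begin{equation}
w\geq\frac{S(q)}{S(0)}-\frac{\theta\kappa^2}{\kappa^2+q^2}-C\kappa^2.
\end{equation}
Choose $q_0$ so that $S(q)/S(0)\geq(1+\theta)/2$ for $|q|\leq q_0$. The second term is at most $\theta$ in magnitude, and for $|q|>q_0$ it is $O(\kappa^2)$. So there is a $\kappa_0>0$ with
\begin{equation}
\label{coerc}
w(\kappa,q)\geq c\quad\text{for }\kappa\leq\kappa_0\text{ and all }q.
\end{equation}

\emph{Decomposition.} Let $J(\kappa)$ be a smooth cutoff between $0$ and $1$, equal to $1$ near zero and to $0$ for $\kappa>\kappa_0/2$. For arbitrary wavefunctions, write
\begin{equation}
\psi_j=\phi_j(\brho)\chi(\zeta)+r_j,\qquad\phi_j=J(\delta k_\rho)\int\chi\psi_j\,d\zeta.
\end{equation}
Let $\tau^\delta=|\phi_j|^2$ on cell $j$. Its transform vanishes for $\delta k_\rho>\kappa_0$, so Eq.~(\ref{coerc}) applies to it. The gap of $\hat h$ and the cutoff give
\begin{equation}
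\delta\sum_j\left(\|r_j\|^2+\|\partial_\zeta r_j\|^2+\delta^2\|\nabla_\rho r_j\|^2\right)\leq C\delta^2K,
\end{equation}
with norms taken in $(\brho,\zeta)$. By the Cauchy-Schwarz inequality,
\begin{equation}
\label{L1}
\int|n-\mathcal L\tau^\delta|+\int|\sigma^\delta-\tau^\delta|\leq C\delta\sqrt K.
\end{equation}

Let $n_r=\sum_j|r_j(\brho,z/\delta-j)|^2$. The same bound gives $\|\sqrt{n_r}\|^2\leq C\delta^2K$ and $\|\nabla\sqrt{n_r}\|^2\leq CK$. The Gagliardo-Nirenberg inequality $\int F^4\leq C\|F\|\,\|\nabla F\|^3$ then yields $\|n_r\|^2\leq C\delta K^2$. Pointwise, $|n-\mathcal L\tau^\delta|\leq2(n_r\mathcal L\tau^\delta)^{1/2}+n_r$, so
\begin{equation}
\label{L2}
\|n-\mathcal L\tau^\delta\|\leq C\|\tau^\delta\|^{1/2}(\delta K^2)^{1/4}+C(\delta K^2)^{1/2}.
\end{equation}

\emph{Existence.} We minimize under a bound on the kinetic energy, as was done for a single DBEC in Ref.~\cite{Bellazzini16}. Fix a smooth, normalized, compactly supported $\varphi(\brho)\geq0$. For small $\delta$ and $\epsilon$, the trial state $\psi_j=\sqrt{\nu_j}\,\varphi\chi$ has energy at most some constant $C_0$.

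On the set $\epsilon^2K\leq C_0+1$ we have $\delta K^2\leq C\delta/\epsilon^4\to0$. Equations~(\ref{coerc}) and~(\ref{L2}) then give, uniformly on this set,
\begin{equation}
\label{lower}
\mathcal E\geq\epsilon^2K+\int Un+c\|\tau^\delta\|^2-o(1).
\end{equation}
At fixed $\delta$ there are finitely many sites, each confined in all directions. A minimizing sequence in the set is therefore precompact in $L^2\cap L^4$, and the minimum is attained. By Eq.~(\ref{lower}) the minimizer has $\epsilon^2K<C_0+1$. It is thus a local minimum of $\mathcal E$ and solves Eqs.~(\ref{GPE}).

Replacing $\psi_j$ by $|\psi_j|$ raises neither $K$ nor $\mathcal E$. So we may take each $\psi_j$ nonnegative, and it is then the strictly positive ground state of $\hat H_j$. Equations~(\ref{L2}) and~(\ref{lower}) also show that $\|n\|$ is bounded and that
\begin{equation}
\label{small}
\|n-\mathcal L\tau^\delta\|\to0.
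\end{equation}

\emph{Convergence.} We treat (a) and (b) together. In both cases $\|n\|$ is bounded and $\psi_j$ is the ground state of $\hat H_j$. Let $\Pi$ average over each cell in $z$, so that $\Pi\to1$ strongly. For admissible $\tau$, let $\tau^{(t)}$ be its planar convolution with $t^{-2}\varphi^2(\brho/t)$. The functions $(\Pi\tau^{(t)})_j^{1/2}\chi$ have the correct populations and have $K\leq C/t^2$. Using them as trial states for the operators $\hat H_j$ and summing over $j$ gives
\begin{multline}
\label{trial}
\epsilon^2K+\int U\sigma^\delta+\ip{n}{Wn}\\
\leq\frac{C\epsilon^2}{t^2}+\int U\tau^{(t)}+\ip{\mathcal L\Pi\tau^{(t)}}{Wn}.
\end{multline}
Thus $\epsilon^2K$ and $\int U\sigma^\delta$ are bounded, and the right side of Eq.~(\ref{L1}) is $O(\delta/\epsilon)$.

In case (b) the $\psi_j$ are uniformly bounded. So are the $\phi_j$ and $\mathcal L\tau^\delta$, since $J$ acts by convolution with an integrable kernel. Equation~(\ref{L1}) then implies Eq.~(\ref{small}) in this case as well.

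Pass to a subsequence along which $\tau^\delta$ converges weakly in $L^2$ to some $\sigma$. By Eq.~(\ref{L1}) and the bound on $\int U\sigma^\delta$, this $\sigma$ is admissible and $\int U\sigma\leq\liminf\int U\sigma^\delta$. The functions $\bar\tau^\delta=J(\delta k_\rho)\Pi\sigma$ converge strongly to $\sigma$. Applying Eq.~(\ref{coerc}) to $\tau^\delta-\bar\tau^\delta$ gives
\begin{equation}
\ip{\tau^\delta}{A_\delta\tau^\delta}\geq\ip{2\tau^\delta-\bar\tau^\delta}{A_\delta\bar\tau^\delta}+c\|\tau^\delta-\bar\tau^\delta\|^2.
\end{equation}
We insert this and Eq.~(\ref{small}) into Eq.~(\ref{trial}), take the limit, and then let $t\to0$. The result is
\begin{equation}
c\limsup\|\tau^\delta-\sigma\|^2\leq\int(U+A\sigma)(\tau-\sigma).
\end{equation}
This implies Eq.~(\ref{VI}), so $\sigma=\sigma_*$ for every such subsequence. Choosing $\tau=\sigma_*$ shows that $\tau^\delta\to\sigma_*$ in $L^2$. Equation~(\ref{L1}) and the bound on $\int U\sigma^\delta$ now give Eq.~(\ref{conv}).

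\emph{Reference systems.} For the systems of Sec.~\ref{sec:inf} there is one wavefunction. We replace $\delta\sum_j$ by a single term and take the norms of densities in $(\brho,\zeta)$, over one period in the case of the infinite lattice. The effective interaction is $w(\delta k_\rho,0)$ for the infinite lattice and $\int_{-\pi}^\pi w(\delta k_\rho,q)\,dq/2\pi$ for the isolated DBEC. Both obey Eq.~(\ref{coerc}), and they converge to the two constants $g$ of Eq.~(\ref{local}). The inequality $\int F^4\leq C\|\nabla_\rho F\|^2\|F\|(\|F\|+\|\partial_\zeta F\|)$ gives $\|n_r\|^2\leq C\delta^2K^2$, which is stronger than the bound used above. The other steps are unchanged.

\section{Verification of the exact solution}
\label{app:exact}

Because $\eta\leq\gamma<4/13$, the second factor in Eq.~(\ref{exact}) is at least $2(\gamma-\eta)\geq0$ in the unit ball. Integration over a plane gives Eq.~(\ref{nu}). To establish Eq.~(\ref{TF}), it is enough to show that $\Gamma=(4\rho)^{-1}\partial_\rho\Lambda$ vanishes for $r<1$ and is nonnegative for $r>1$.

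Let $u$ be the decaying solution of $\nabla^2u=\sigma_*$, so that $T\sigma_*=\sigma_*-\partial_z^2u$. Put $\Sigma=-(4\rho)^{-1}\partial_\rho\sigma_*$ and $v=-(4\rho)^{-1}\partial_\rho u$. Then
\begin{gather}
\Gamma=\frac\alpha2+\beta\rho^2-(1-\theta)\Sigma-\theta\,\partial_z^2v,\\
\label{five}
\left(\partial_\rho^2+\frac3\rho\partial_\rho+\partial_z^2\right)v=\Sigma.
\end{gather}
The operator in Eq.~(\ref{five}) is the five-dimensional Laplacian, for which $Y=4z^2-\rho^2$ is harmonic. Inside the ball,
\begin{equation}
\Sigma=\rho^2+\gamma z^2-\eta=-\eta+\frac{4+\gamma}{5}r^2-\frac{1-\gamma}{5}Y.
\end{equation}
The decaying, continuously differentiable solutions for the three sources, each restricted to the ball, are
\begin{equation}
\begin{array}{c|c|c}
\text{source}&r<1&r>1\\\hline
1&r^2/10-1/6&-1/(15r^3)\\
r^2&r^4/28-1/12&-1/(21r^3)\\
Y&Y(r^2/18-1/14)&-Y/(63r^7)
\end{array}
\end{equation}
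For $r<1$ they give
\begin{equation}
\partial_z^2v=-\frac\eta5+\frac{4(1-\gamma)}{35}+\frac{1+2\gamma}{21}\rho^2+\frac{13\gamma-4}{21}z^2.
\end{equation}
The coefficient of $z^2$ in $\Gamma$ vanishes by Eq.~(\ref{gamma}), and the other two coefficients vanish by Eq.~(\ref{ab}).

For $r>1$, write $t=z^2/r^2$, $B_1=(4+\gamma-7\eta)/35$ and $B_2=(1-\gamma)/21$. Then
\begin{multline}
\Gamma=\frac\alpha2+\beta r^2(1-t)+\theta B_1\frac{5t-1}{r^5}\\
-\theta B_2\frac{1-14t+21t^2}{r^7}.
\end{multline}
At $r=1$ this equals $(1-\theta\rho^2)(\rho^2+\gamma z^2-\eta)$, which is nonnegative because $\eta\leq\gamma$. Along a ray of fixed $t$, for $r\geq1$,
\begin{equation}
\partial_r(r^7\Gamma)\geq r\left[9\beta(1-t)+2\theta B_1(5t-1)\right].
\end{equation}
The bracket is linear in $t$. It is nonnegative at $t=0$ and $t=1$, since $0\leq B_1\leq1/7$ and $\beta\geq\theta/21$. Hence $\Gamma\geq0$ for all $r>1$, which proves Result 3.

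\end{document}
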